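\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{center}
{\Large \bf Comment on Self-Isospectral Periodic Potentials: Which Band Structures Allow Them?}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{.2in}
\begin{abstract}
We give a necessary and sufficient spectral condition for the supersymmetric partner of a periodic potential to be a translate of it, find all the finite patterns of open gaps for which this happens, and construct infinite-gap examples for almost every shift. For the potentials $mj(j+1){\rm sn}^2(x,m)$, the least order of a supersymmetry transformation giving any prescribed nontrivial translation is exactly $j$.
\end{abstract}
\vspace{.2in}

In a comment on the work of Dunne and Feinberg \cite{df}, Sukhatme and Khare \cite{sk} examined the Lam\'e potentials
\begin{equation}\label{lame}
V(x)=mj(j+1)\,{\rm sn}^2(x,m),\qquad 0<m<1,\quad j=1,2,3,\ldots
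\end{equation}
A potential is called self-isospectral when its supersymmetric partner is merely a translated or reflected copy of it. For an even potential, a reflected copy is also a translate. By computing the ground state partners for $j=2,3$, these authors showed that the partners are new solvable potentials, and they asserted the same for all $j\ge2$ (see also \cite{ks}). This raises the question of when supersymmetry yields only a translate, if the potential, the factorization energy and the order of the transformation are all left free.

Several partial answers are known. Zagordi and Michelangeli \cite{zm} proved that the ground state partner is the half period translate exactly when all even gaps are closed. Fern\'andez, Mielnik, Rosas-Ortiz and Samsonov \cite{fmrs} showed that lower factorization energies give all other nontrivial shifts when $j=1$. They also showed that only Weierstrass potentials admit three first order shifts adding up to zero. The equation for a single shift occurs in the theory of self-similar potentials \cite{sp}, where the solution on record is again the Weierstrass one. At higher order, Samsonov, Glasser, Negro and Nieto \cite{sgnn} translated the $j=2$ potential by second order transformations and conjectured that order $j$ works in general. Correa, Jakubsk\'y and Plyushchay \cite{cjp} conjectured that an even finite-gap potential is moved by half a period by the transformation built on its antiperiodic band edge states, and verified this for associated Lam\'e potentials. Hemery and Veselov \cite{hv} observed a similar half period shift for the Whittaker--Hill potential. Our aim is to settle the first order problem for all shifts, the half period problem for all orders, and the Lam\'e problem for all shifts and orders.

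Let $H=-d^2/dx^2+V(x)$, with $V$ real and smooth, and rescale $x$ so that $\pi$ is a period. The spectrum $\sigma$ consists of bands $n=1,2,\ldots$, and gap $n$ separates bands $n$ and $n+1$. Let $S$ be the set of $n\ge1$ for which gap $n$ is open. The half line $(-\infty,E_0)$ below $\sigma$ is gap $0$ and is always open. A band is {\it isolated} if the gaps on both sides of it are open. A {\it displacement} by $a$ of order $N$ is an operator $A=d^N/dx^N+\cdots$ with real smooth coefficients such that
\begin{equation}
AH=H_aA,\qquad H_a=-d^2/dx^2+V(x+a).
\end{equation}
Let $N(a)$ be the least such order, with $N(a)=\infty$ if there is no displacement. Writing $\{\cdot\}$ for the fractional part, we shall prove the following five statements.

\medskip
\noindent{\bf (A)} {\it If $a\notin\pi\mathbb Z$, then $N(a)$ is at least the number of isolated bands. For the potentials (\ref{lame}), $N(a)=j$ whenever $a$ is not a period.}

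\medskip
\noindent{\bf (B)} {\it $N(\pi/2)=\min(N_+,N_-)$, where $N_+$ and $N_-$ are the numbers, possibly infinite, of nondegenerate periodic and antiperiodic levels.}

\medskip
\noindent{\bf (C)} {\it Let $V_\pm=W^2\pm W'$ and $V=V_-$, where $W$ is real, smooth and $\pi$-periodic with mean value $\kappa\ge0$. If $\kappa>0$, let $\theta_n$ be the harmonic measure of the first $n$ bands at the point $E=0$ of $\mathbb C\setminus\sigma$. If $\kappa=0$, put $\theta_n=1$. Then}
\begin{equation}\label{self}
V_+(x)=V_-(x+\pi\alpha)
\end{equation}
{\it holds if and only if}
\begin{equation}\label{crit}
\theta_n=2\{n\alpha\}\quad\mbox{\it for all } n\in S .
\end{equation}

\noindent{\bf (D)} {\it If eq.~(\ref{self}) holds with $\kappa>0$, then the elements $n_1<n_2<\cdots$ of $S$ satisfy}
\begin{equation}\label{poly}
\{n_i\alpha\}<\frac12,\qquad
\frac{\{n_1\alpha\}}{n_1}>\frac{\{n_2\alpha\}-\{n_1\alpha\}}{n_2-n_1}>\frac{\{n_3\alpha\}-\{n_2\alpha\}}{n_3-n_2}>\cdots>0 .
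\end{equation}
{\it Conversely, every finite set obeying (\ref{poly}) is the set $S$ of a real analytic solution of eq.~(\ref{self}) with $\kappa>0$, and a continuum of different spectra occurs.}

\medskip
\noindent{\bf (E)} {\it For almost every $\alpha$, eq.~(\ref{self}) has a real analytic periodic solution with infinitely many open gaps.}

\medskip
The assumptions on $W$ lose no generality. If $V_-$ is periodic, eq.~(\ref{self}) makes $W'$ and $W^2$ periodic, and hence $W$ too. The change $W(x)\to-W(x-\pi\alpha)$ preserves $V_-$ and reverses the signs of $\kappa$ and $\alpha$.

We use the following facts of Floquet theory \cite{mw,mo}. Let $T(E)$ be translation by $\pi$ on the solutions of $Hy=Ey$, and write $\frac12{\rm tr}\,T=\cos\pi k$. The quasimomentum $k(E)$ is analytic in the upper half plane and continuous on its closure, with $k=\sqrt E+o(1)$ at infinity. It increases from $n-1$ to $n$ along band $n$, and ${\rm Re}\,k=n$ in gap $n$, whose edges are $n^2+O(1)$. The function $M={\rm Im}\,k$, extended by $M(\bar E)=M(E)$, is positive and harmonic off $\sigma$. At an edge of an open gap, $\sin^2\pi k$ has a simple zero. At a closed gap, $\sin\pi k$ has a simple zero and $T=\pm1$. The Bloch solutions, $T\psi_\pm=e^{\pm i\pi k}\psi_\pm$, satisfy $\psi_\pm'/\psi_\pm=\pm i\sqrt E+o(1)$ uniformly in $x$ as $E\to i\infty$. We also need the Phragm\'en--Lindel\"of principle in two forms. An entire function of order less than one which is $O(|E|^r)$ on the imaginary axis is a polynomial of degree at most $r$, and is zero if $r<0$. A subharmonic function of order less than one which is bounded above on that axis is constant.

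The first step is to translate the problem into one about functions of $E$. Call a pair $s_\pm(E)$ {\it admissible} of order $N$ if
\begin{itemize}
\item[(i)] $s_\pm$ are analytic in the upper half plane, continuous on its closure and $O(\exp({\rm const}\,|E|^{1/2}))$, and $P=s_+s_-$ is a polynomial;
\item[(ii)] $s_\pm$ are real in all open gaps, and $s_-=\overline{s_+}$ on $\sigma$;
\item[(iii)] $s_\pm\sim(\pm i\sqrt E)^Ne^{\mp iak}$ as $E\to i\infty$.
\end{itemize}
Then $P$ is monic of degree $N$, $P\ge0$ on $\sigma$, and $s_+=s_-$ at every edge of an open gap. We claim that a displacement with periodic coefficients gives an admissible pair, and that an admissible pair gives a displacement, of the same order, through
\begin{equation}\label{As}
(A\psi_\pm)(x)=s_\pm(E)\,\psi_\pm(x+a).
\end{equation}
A displacement of least order always has periodic coefficients. Indeed, any intertwining operator has a constant leading coefficient, so otherwise $A(x+\pi)-A(x)$ would give a displacement of lower order.

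Given a periodic $A$, the map $U(E):y(x)\mapsto(Ay)(x-a)$ acts on solutions and commutes with $T$. In the basis fixed by initial data at $x=0$, it is a real entire matrix with the growth stated in (i). Its eigenvalues are the $s_\pm$ of eq.~(\ref{As}), which extend continuously to the real axis as roots of its characteristic equation. On solutions we have $A=A_0(x,E)+A_1(x,E)\,d/dx$ with $A_0,A_1$ polynomial in $E$. Taking Wronskians shows that $\det U$ is a polynomial. Property (ii) follows from the reality of $A$, and (iii) from the asymptotics of $\psi_\pm$.

Conversely, given an admissible pair, define
\[
U=\frac{s_++s_-}{2}+\frac{s_+-s_-}{2i\sin\pi k}\,(T-\cos\pi k),
\]
so that $U\psi_\pm=s_\pm\psi_\pm$. By (ii), $U$ is real on the real axis, and it extends by reflection to the plane minus the zeros of $\sin\pi k$. It is bounded near a closed gap and is $O(|E-E_*|^{-1/2})$ near an edge $E_*$ of an open gap. Hence it is entire. Its order is at most $1/2$, since $|\sin\pi k|$ is bounded below on the large circles $|E|=(n+\frac12)^2$. Now write $(Uy)(x+a)=A_0(x,E)y(x)+A_1(x,E)y'(x)$ for all solutions $y$. The coefficients are real, smooth in $x$, and entire of order at most $1/2$ in $E$. Putting $y=\psi_\pm$ gives
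\[
A_0+A_1\psi_\pm'/\psi_\pm\sim(\pm i\sqrt E)^N,\qquad E\to i\infty .
\]
So $A_0$ and $A_1$ are polynomials of degrees at most $N/2$ and $(N-1)/2$. The leading term is $(-E)^{N/2}$ in $A_0$ for even $N$, and $(-E)^{(N-1)/2}$ in $A_1$ for odd $N$. Replacing $E$ by $H$, placed on the right, we get a monic operator $A$ of order $N$ obeying eq.~(\ref{As}). The differential operator $AH-H_aA$ annihilates all solutions at all energies, so it vanishes. This proves the claim.

Taking statement (A) first, we may assume $0<a<\pi$ and $N=N(a)<\infty$. We also add a constant to $V$ so that $E_0>0$. Consider the entire function
\begin{equation}
F={\rm tr}(U^2T)-2P\cos\pi k=(s_+-s_-)(s_+e^{i\pi k}-s_-e^{-i\pi k}).
\end{equation}
On $\sigma$ we have $|{\rm tr}(U^2T)|\le2P$. Thus $(-1)^nF\le0$ where $k=n$, and every band contains a zero of $F$, possibly at an end. A zero at a closed gap $n$ is at least double, because in
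\[
(-1)^nF=[(-1)^n{\rm tr}(U^2T)-2P]+2P[1-(-1)^n\cos\pi k]
\]
the first bracket is nonpositive on both sides and the second vanishes to second order. Such a zero can therefore be counted once for each adjacent band. Moreover, $F$ vanishes at both ends of an isolated band. If there are at least $\nu$ isolated bands, we can thus select one zero $z_n$ in each band $n$ and $\nu$ further zeros, respecting multiplicities.

Since $|2a-\pi|<\pi$, property (iii) gives $|F|\sim|E|^Ne^{\pi M}$ along the imaginary axis. Also $0<z_n\le n^2+c_0$ for some constant $c_0$, so far out on that axis
\[
\prod_n\Big|1-\frac{E}{z_n}\Big|\ge\prod_n\Big|1-\frac E{n^2+c_0}\Big|\ge{\rm const}\,|E|^{-1/2}e^{\pi M}
\]
by the product formula for the sine. Dividing $F$ by $\prod(1-E/z_n)$ and by the $\nu$ further linear factors leaves a nonzero entire function of order at most $1/2$. It is $O(|E|^{N-\nu+1/2})$ on the imaginary axis, and hence $\nu\le N$.

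The matching upper bound is a standard Baker--Akhiezer construction \cite{bb}. Suppose $S$ has $g$ elements, and let $R(E)=\prod_{l=0}^{2g}(E-E_l)$, where the $E_l$ are the edges of the open gaps. Consider functions $s$, holomorphic on the finite part of the Riemann surface of $\sqrt R$, for which $se^{ia\sqrt E}$ has at most a pole of order $g$ at infinity. They are the sections of a line bundle of degree $g$ on a curve of genus $g$, so a nonzero one exists by the Riemann--Roch theorem. Their space is preserved by complex conjugation on the two sheets $\mathbb C\setminus\sigma$, so we may take $s$ real in the gaps. The product of its values $s_\pm$ on the two sheets is a nonzero polynomial of degree at most $g$, and after multiplication by a real constant the pair is admissible. Thus $N(a)\le g$.

For the potentials (\ref{lame}) one has $S=\{1,\ldots,j\}$ \cite[Theorem 2.1]{hhv}. Both bounds equal $j$, and (A) follows. In particular, a partner obtained at any order below $j$, with any factorization energies, is either $V$ itself or is neither a translate nor a reflection of $V$. The conjecture of ref.~\cite{sgnn} is true, and its order cannot be lowered.

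Proceeding to (B), put $a=\pi/2$. Suppose that one of $N_\pm$ is finite, call it $N$, and let $P$ be the monic polynomial whose roots are the corresponding levels. Note that $N_+$ is odd and $N_-$ is even when finite. Hence $\sqrt P$ is real on $\sigma$, and is imaginary in an open gap $n$ exactly when $n+N$ is odd. It follows that
\begin{equation}
s_\pm=(\pm i)^N\sqrt P\;e^{\mp i\pi k/2}
\end{equation}
is admissible, so $N(\pi/2)\le\min(N_+,N_-)$. By eq.~(\ref{As}), the resulting operator annihilates the $N$ band edge states in question.

For the opposite inequality, take an admissible pair of finite order $N\le\min(N_+,N_-)$. The eigenvalues $\lambda_\pm=s_\pm^2e^{\pm i\pi k}$ of $U^2T$ are both asymptotic to $(-E)^N$ as $E\to i\infty$. So their sum is a polynomial, and $(\lambda_+-\lambda_-)^2=(\lambda_++\lambda_-)^2-4P^2$ is a polynomial of degree less than $2N$. It vanishes at all $N_++N_-\ge2N$ edges of open gaps, hence identically. This gives $s_+^2e^{i\pi k}=(-1)^NP$, so $(-1)^{N+n}P\ge0$ in each open gap $n$. Since $P\ge0$ on $\sigma$, it vanishes at the edges of every open gap with $n+N$ odd. Thus $N\ge N_+$ or $N\ge N_-$, and (B) is proved. This establishes the conjecture of ref.~\cite{cjp}, with a converse and with no parity or finite-gap assumption. The case $N_+=1$ is the theorem of ref.~\cite{zm}. The case $N_-=0$ is Borg's theorem, whose extension to finitely many open odd gaps was studied by Hochstadt \cite{bo}.

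We now turn to first order and to (C), with $a=\pi\alpha$. The zero energy solution $\exp(-\int W)$ is $\psi_+(x,0)$. Thus $E_0=0$ if $\kappa=0$, and $E_0>0$ if $\kappa>0$. In the first case put $\theta(E)\equiv1$. In the second, let $\omega$ be the harmonic measure of $\mathbb C\setminus\sigma$ at $0$ and put
\begin{equation}
\theta(E)=\frac i\pi\int_\sigma\log\Big(\frac tE-1\Big)\,d\omega(t),\qquad{\rm Im}\,E\ge0,
\end{equation}
with the argument taken in $[-\pi,0]$. Then $G=\pi\,{\rm Im}\,\theta$ is the Green function of $\mathbb C\setminus\sigma$ with pole at $0$. This is the usual formula for the Green function in the variable $1/E$, all points of $\sigma\cup\{\infty\}$ being regular by Wiener's criterion \cite{ra}. The real part of $\theta$ equals $1$ for $E<0$, $0$ for $0<E<E_0$, and $\theta_n$ in gap $n$. Also $\theta+(i/\pi)\log E$ is regular at $0$, and $\theta\to1$ as $E\to i\infty$.

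In either case, the pair
\begin{equation}
s^0_\pm=\sqrt E\,\exp[\pm i\pi(\theta/2-\alpha k)]
\end{equation}
has all the properties (i)--(iii) with $N=1$, except possibly reality in the gaps $n\in S$. There its phases are $\pm\pi(\theta_n/2-n\alpha)$. Since $0<\theta_n\le1$, the pair is admissible exactly when eq.~(\ref{crit}) holds. If so, we obtain a first order displacement. It annihilates $\psi_+(x,0)$ because $s_+^0(0)=0$, so it is $d/dx+W$, and eq.~(\ref{self}) follows.

Conversely, assume eq.~(\ref{self}), and let $s_\pm$ be the pair of $A=d/dx+W$. Here $s_+(0)=0$, so $P=E$. If $\kappa>0$, both $s_+$ and $s_+^0$ have a simple zero at $0$. If $\kappa=0$, then ${\rm tr}\,U(0)=0$, and both have modulus asymptotic to $|E|^{1/2}$ there. Neither has any other zero. So $f=\log|s_+/s_+^0|$, extended by $f(\bar E)=f(E)$, is continuous in the plane. It vanishes on $\sigma$ and is harmonic elsewhere, because the ratio has constant phase in each gap. Thus $|f|$ is subharmonic. It is $O(|E|^{1/2})$ by (i), and it tends to zero along the imaginary axis by (iii). Therefore $f=0$ and $s_+=s_+^0$. The pair $s^0_\pm$ is then admissible, which completes the proof of (C).

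For the first half of (D), it is enough by (C) to show that on $\sigma$ the function $\theta$, which increases from $0$ to $1$, is a strictly concave function of $k$. Let $r=d\theta/dk\ge0$ in the interiors of the bands. Suppose that $r(E')<\rho<r(E'')$ for some $E'<E''$. Then
\begin{equation}\label{h}
h=G-\pi\rho M
\end{equation}
is negative just above $E'$ and positive just above $E''$ in the complex plane. The component of $\{h>0\}$ adjoining $E''$ must contain the pole $0$. Otherwise $h$ on that component, extended by zero, would be a bounded nonconstant subharmonic function in the plane. By symmetry, there is then a path from $0$ to $E''$ in the closed upper half plane on which $h>0$, except at $E''$. This path and its mirror image enclose $E'$. So the component of $\{h<0\}$ adjoining $E'$ is bounded, contrary to the maximum principle. Hence $r$ is nonincreasing. It is not constant on any interval, since $\theta$ is singular at $0$ and $k$ is not. This proves (\ref{poly}).

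For the second half of (D) we must construct spectra. For any set $\sigma=[E_0,E_1]\cup\cdots\cup[E_{2g},\infty)$ with $E_0>0$, the functions $k$ and $\theta$ are given by
\begin{equation}\label{diff}
dk=\frac{C(E)\,dE}{2\sqrt{R(E)}},\qquad d\theta=\frac{b\,D(E)\,dE}{E\sqrt{R(E)}},\qquad k(E_0)=\theta(E_0)=0 .
\end{equation}
Here $C$ and $D$ are the unique monic polynomials of degree $g$ for which the integrals over the $g$ finite gaps vanish. Each has one zero inside each of these gaps. The constant $b>0$ is fixed by the residue $-i/\pi$ of $d\theta$ at $0$. Let $p_i$ and $q_i$ be the real parts of $k$ and $\theta$ in the $i$-th finite gap, with $p_0=q_0=0$. By the Marchenko--Ostrovskii theorem \cite{mo}, if all $p_i$ are integers, then $\sigma$ is the spectrum of a real $\pi$-periodic potential with $S=\{p_1,\ldots,p_g\}$. Such potentials are real analytic, they include even ones, and they are exactly solvable in theta functions \cite{bb}. For each of them, the decaying solution at $E=0$ gives a superpotential with $\kappa>0$. By (C), it remains to achieve
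\begin{equation}\label{target}
p_i=n_i,\qquad q_i=2\{n_i\alpha\},\qquad i=1,\ldots,g .
\end{equation}
Put $\xi_i=p_i-p_{i-1}$ and $\eta_i=q_i-q_{i-1}$. We show that all positive $\xi,\eta$ with $q_g<1$ and with $r_i=\eta_i/\xi_i$ strictly decreasing are attained. By (\ref{poly}), this includes eq.~(\ref{target}).

We use very narrow bands, in a limit of the kind familiar from tropical spectral curves \cite{it}. For $t_1>\cdots>t_g>0$, $w_i>0$ and large $\Lambda$, take
\[
\sigma=I_1\cup\cdots\cup I_g\cup[1,\infty),\qquad I_i=[e^{-\Lambda t_i},\,e^{-\Lambda t_i}(1+e^{-\Lambda w_i})].
\]
If $\Gamma$ is the Green function of $\mathbb C\setminus[1,\infty)$, then
\[
M(E)={\rm Re}\sqrt{1-E}-\frac1\pi\int\Gamma(E,E')\,dk(E'),\qquad
G(E)=\Gamma(E,0)-\int\Gamma(E,E')\,d\theta(E'),
\]
with integrals over $I_1\cup\cdots\cup I_g$. Indeed, in each formula the two sides differ by a bounded harmonic function vanishing on $[1,\infty)$. Now average the equations $M=G=0$ over $I_i$ with its arcsine probability measure, whose logarithmic potential on $I_i$ is the constant $-\log(|I_i|/4)$. Since $\Gamma(E,E')=-\log|E-E'|+O(1)$ near $0$, we find
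\[
\sum_l(B_{il}+o(1))\frac{\Lambda\xi_l}{\pi}=1+o(1),\qquad\sum_l(B_{il}+o(1))\,\eta_l=t_i+o(1),
\]
where $B_{il}=\min(t_i,t_l)+w_i\delta_{il}$ is positive definite. Dilating $\sigma$ by $(\Lambda/\pi)^2$ multiplies $\xi$ by $\Lambda/\pi$ and leaves $\eta$ unchanged. For the dilated set, with ${\bf1}=(1,\ldots,1)$,
\begin{equation}\label{lim}
(\xi,\eta)\to(B^{-1}{\bf 1},\,B^{-1}t)\qquad(\Lambda\to\infty),
\end{equation}
locally uniformly in $(t,w)$.

This limiting map has an explicit right inverse. Given $\xi,\eta$ as above, set $X_{g+1}=1$ and $r_{g+1}=t_{g+1}=0$. For $i=g,\ldots,1$ define
\[
t_i-t_{i+1}=\frac{(r_i-r_{i+1})X_{i+1}}{1-q_i+r_ip_i},\qquad
X_i=\frac{1-q_i+r_{i+1}p_i}{1-q_i+r_ip_i}\,X_{i+1},\qquad w_i=\frac{X_i}{\xi_i}.
\]
All these quantities are positive and continuous in $(\xi,\eta)$. They satisfy
\[
X_i-X_{i+1}=-p_i(t_i-t_{i+1}),\qquad r_iX_i-r_{i+1}X_{i+1}=(1-q_i)(t_i-t_{i+1}).
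\]
Summing from $i$ to $g$ gives $w_i\xi_i=1-\sum_l\min(t_i,t_l)\xi_l$ and $w_i\eta_i=t_i-\sum_l\min(t_i,t_l)\eta_l$. That is, $B\xi={\bf1}$ and $B\eta=t$. On a small closed ball about the desired point, consider the continuous map sending $(\xi,\eta)$ to $(t,w)$ and then to the true increments of the dilated set. By (\ref{lim}) it tends uniformly to the identity. By Brouwer's theorem it takes the desired value for every sufficiently large $\Lambda$. Different $\Lambda$ give different last edges $(\Lambda/\pi)^2$, and (D) is proved.

Some solutions of (\ref{poly}) are listed in Table 1. As a check, $S=\{1\}$ allows all $0<\alpha<1/2$, in agreement with ref.~\cite{fmrs}. As another, let both gaps of $S=\{1,4\}$ shrink to zero, so that $\theta_n\to(2/\pi)\arctan(n/\kappa)$. Eq.~(\ref{crit}) becomes $\tan4\pi\alpha=4\tan\pi\alpha$, whence $\tan\pi\alpha=\sqrt5$, and this $\alpha$ does lie between $1/3$ and $3/8$.

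If $\alpha$ has denominator $Q\ge3$ in lowest terms, the $\{n_i\alpha\}$ are distinct multiples of $1/Q$ in $(0,1/2)$. So at most $\lfloor(Q-1)/2\rfloor$ gaps are open, as one expects from the theory of closed dressing chains \cite{vs}. This number is attained by choosing $\{n_i\alpha\}=i/Q$ with increasing differences $n_i-n_{i-1}$. For irrational $\alpha$, the density of the $\{n\alpha\}$ shows in the same way that every finite number of gaps occurs. Thus a single first order displacement, even by an irrational fraction of the period, does not force an even potential to be of Weierstrass type. The statement to that effect in ref.~\cite{sgnn} needs the several displacements assumed in ref.~\cite{fmrs}.

To prove (E) we open gaps one at a time. We first show that $\zeta=(p_1,\ldots,p_g,q_1,\ldots,q_g,b)$ are local coordinates on the space of edges $(E_0,\ldots,E_{2g})$, adapting an argument of Krichever for KdV frequencies \cite{bk}. The polynomials $EC$ and $D$ are coprime. Indeed, a common zero $c$ would lie in a finite gap, and we could choose $\rho$ in eq.~(\ref{h}) so that $h$ has a double zero at $c$. Since $h$ vanishes at all gap edges, Rolle's theorem would give $g+2$ zeros of the nonzero polynomial $2bD-\rho EC$, whose degree is at most $g+1$.

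Now take an infinitesimal variation of the edges with $\delta\zeta=0$. At fixed $E$, the variations $\delta k$ and $\delta\theta$ are real in the bands, imaginary in the gaps, and regular at $0$. At infinity they are $O(E^{-1/2})$ and $O(E^{-3/2})$ respectively. Hence $u=\sqrt R\,\delta k$ and $v=\sqrt R\,\delta\theta$, which are bounded at the edges, are polynomials of degrees at most $g$ and $g-1$. Differentiating the square root singularities of $k$ and $\theta$ gives
\[
u(E_l)=-\tfrac12C(E_l)\,\delta E_l,\qquad v(E_l)=-bD(E_l)\,\delta E_l/E_l .
\]
So $2bDu-ECv$, of degree at most $2g$, vanishes at all $2g+1$ edges and is zero. By coprimality $EC$ divides $u$. This forces $u=0$, and so all $\delta E_l=0$, as required.

The arithmetic input is a theorem of Schmidt \cite{sc}. If $J_1\supset J_2\supset\cdots$ are intervals in $[0,1)$ with $\sum|J_n|=\infty$, then for almost every $\alpha$ the number of $n\le L$ with $\{n\alpha\}\in J_n$ is asymptotic to $\sum_{n\le L}|J_n|$. Apply this to $J_n=(\frac12-\frac cn,\frac12)\cap[0,1)$ for all rational $c>0$, and subtract the counts for two values of $c$. It follows that, for almost every $\alpha$, every positive number is a limit point of the sequence $n(\frac12-\{n\alpha\})$. Fix such an $\alpha$.

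Start with $\sigma_0=[1,\infty)$, and suppose that $\sigma_g$ has $g$ finite gaps and satisfies eq.~(\ref{target}). For nearby sets, eq.~(\ref{diff}) gives a convergent expansion far out in the last band,
\[
\theta=\Theta(k;\zeta)=1-2b/k+O(k^{-3}),
\]
which may be differentiated in $\zeta$. The equation $\Theta(n;\zeta)=2\{n\alpha\}$ therefore reads $b+O(n^{-2})=n(\frac12-\{n\alpha\})$. For a suitable large $n=n_{g+1}$, it is solved by an arbitrarily small change of the coordinate $b$ alone, and $\partial\Theta/\partial b\ne0$ at the solution. Consequently
\[
\Phi_0(\zeta,p)=(p_1,\ldots,p_g,p;\;q_1,\ldots,q_g,\Theta(p;\zeta))
\]
is a local diffeomorphism at a point where it takes the values (\ref{target}) for $g+1$ gaps.

Remove from the last band an interval of length $2\epsilon$ centered at the energy $\lambda$ where $k=p$. Let $\Phi_\epsilon(\zeta,p)$ be the values $p_i,q_i$ of the new set. Each differential (\ref{diff}) acquires a factor $(E-c)/\sqrt{(E-\lambda)^2-\epsilon^2}$ with $c$ in the new gap. As $\epsilon\to0$, this factor tends to $1$, uniformly away from $\lambda$ and in $L^1$ near it. Any limit of the remaining zeros therefore solves the $g$-gap conditions, whose solution is unique. Hence $\Phi_\epsilon\to\Phi_0$ locally uniformly. By Brouwer's theorem, for small $\epsilon$ there is a set $\sigma_{g+1}$ satisfying eq.~(\ref{target}). Its new gap is as short as we please, and its other edges are as close as we please to those of $\sigma_g$.

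Choose the successive changes so small that every edge converges and the $i$-th gap has a limiting length in $(0,e^{-n_i}]$. Let $V_g$ be a periodic potential with spectrum $\sigma_g$. By (C) it has a superpotential $W_g$ with
\begin{equation}\label{Wg}
2W_g^2=V_g(x+a)+V_g(x),\qquad2W_g'=V_g(x+a)-V_g(x).
\end{equation}
The trace formula \cite{tr} bounds $|V_g-E_0|$ by the total length of the finite gaps, which we keep bounded. So $W_g$ and $W_g'$ are uniformly bounded. A subsequence converges uniformly to a Lipschitz function $W$, the derivatives converge weakly, and eq.~(\ref{Wg}) holds for $W$ and $V=W^2-W'$. The periodic and antiperiodic levels also converge, since they are the minimax values of $\int_0^\pi|y'+W_gy|^2dx$. Thus $V$ has exactly the open gaps $n_1,n_2,\ldots$, with lengths at most $e^{-n_i}$. A real periodic potential with exponentially decreasing gap lengths is real analytic \cite{mo,tr}, and by eq.~(\ref{Wg}) so is $W$. This proves (E).

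We have not treated reflections of potentials that are not even, and we have not determined $N(a)$ for every potential and shift. At first order, however, the spectrum and the factorization energy alone decide whether the partner is a translate. At any order, a potential with infinitely many isolated bands is never carried into a nontrivial translate of itself.

\begin{center}
Table 1: Shifts $\pi\alpha$ Attainable at First Order with $\kappa>0$, from Condition (\ref{poly})

\vspace{.15in}
\begin{tabular}{cc}
\hline
Open gaps $S$ & Allowed $\alpha$ (mod 1)\\
\hline
$\{1\}$ & $(0,\,1/2)$\\
$\{1,2\}$, $\{1,3\}$ or $\{2,3\}$ & none\\
$\{1,4\}$ & $(1/3,\,3/8)$\\
$\{1,5\}$ & $(1/4,\,3/10)$\\
$\{2,5\}$ & $(2/3,\,7/10)$\\
$\{1,6\}$ & $(1/5,\,1/4)\cup(2/5,\,5/12)$\\
$\{1,5,12\}$ & $(2/7,\,7/24)$\\
\hline
\end{tabular}
\end{center}
\end{document}
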